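\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dep}{dep}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
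\newcommand{\cT}{\mathcal{T}}
\newcommand{\bc}{\mathbf{c}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Inversion of adjunction for foliations of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove inversion of adjunction for foliations of arbitrary rank on normal varieties of arbitrary dimension: if the foliated pair induced on a prime divisor $S$, invariant or not, is log canonical, then the ambient pair is log canonical at every point of $S$. This is the pointwise form of a conjecture of Spicer, Svaldi and Velazquez. The result extends to adjoint foliated structures. We do not assume algebraic integrability, and we use neither reduction of singularities of foliations nor the minimal model program. As applications, we show that log canonicity passes from one fibre of a one-parameter family to the very general fibre, and that stable limits of foliated varieties are unique in every dimension and rank.
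\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic ingredient in the moduli theory of stable varieties is inversion of adjunction. It says that a pair is log canonical near a reduced component of its boundary as soon as the pair induced on that component is log canonical \cite{Kaw07}. This is why log canonicity persists in families, and why stable limits are unique \cite{KSB88,Kol23}.

Spicer, Svaldi and Velazquez \cite{SSV25} recently constructed a moduli stack of stable foliated surfaces. To do so, they proved inversion of adjunction for foliations of rank one, and showed that log canonical singularities of foliated surfaces deform. They conjectured that both statements hold in general. In higher rank, inversion of adjunction was known in a version for co-rank one foliations on threefolds \cite{SS22}, and for invariant divisors of algebraically integrable foliations \cite[Theorem 5.4]{CJV24}. In all these cases one has either the linear criterion for log canonicity of \cite{MP13}, or a reduction of singularities and a minimal model program. The criterion has been extended to locally free foliations on smooth varieties \cite{BS26}, but none of these tools is available for a general foliation.

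In this paper we prove inversion of adjunction without them. As usual, we set $\epsilon(E)=0$ if a divisor $E$ is invariant, and $\epsilon(E)=1$ otherwise. Our main result is the following.

\begin{theorem}[Inversion of adjunction. See Theorem \ref{thm:lc}]\label{thm:main-intro}
Let $\F$ be a foliation on a normal complex variety $X$, and let $S\subset X$ be a prime divisor with normalisation $T$. Let $B\geq0$ be a $\Q$-divisor whose support does not contain $S$, such that $K_\F+\epsilon(S)S+B$ is $\Q$-Cartier. Write
\[
(K_\F+\epsilon(S)S+B)|_T=K_{\F_T}+B_T
\]
by foliation adjunction. If $(\F_T,B_T)$ is log canonical, then $(\F,\epsilon(S)S+B)$ is log canonical at every point of $S$. That is,
\[
a(E,\F,\epsilon(S)S+B)\geq-\epsilon(E)
\]
for every divisor $E$ over $X$ whose centre meets $S$.
\end{theorem}

The conclusion in \cite{SSV25} is phrased as log canonicity in a neighbourhood of $S$. Theorem \ref{thm:main-intro} says that the non-log canonical locus is disjoint from $S$, so it gives a Zariski neighbourhood whenever that locus is closed. Whether the locus is always closed is a separate question of Cascini and Spicer, which we do not answer. The answer is known to be positive in rank one, on threefolds, and for algebraically integrable foliations; see \cite[\S3]{CS26}.

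The proof also applies to the adjoint foliated structures of \cite{CHLMSSX24,CHLMSSX25}, whose canonical divisor is $K^{[t]}_{X,\F}=tK_\F+(1-t)K_X$. For $t<1$ there is a plt version, and this one does hold on a Zariski neighbourhood. We call a structure uniformly klt if, locally, all its log canonical thresholds are positive (Definition \ref{def:afs}).

\begin{theorem}[Adjoint foliated structures. See Theorems \ref{thm:lc} and \ref{thm:plt}]\label{thm:adjoint-intro}
Let $\cA=(X,\F,\Delta,t)$ be an adjoint foliated structure with $\Delta\geq0$, and let $S$ be a prime divisor with coefficient $t\epsilon(S)+1-t$ in $\Delta$. Let $\cA_T$ be the structure induced on the normalisation $T$ of $S$.
\begin{enumerate}
\item If $\cA_T$ is log canonical, then $\cA$ is log canonical at every point of $S$.
\item If $t<1$ and $\cA_T$ is uniformly klt, then $\cA$ is plt on a Zariski neighbourhood of $S$.
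\end{enumerate}
\end{theorem}

Part (1) is Theorem \ref{thm:main-intro} for $t=1$ and Kawakita's theorem for $t=0$. For $0<t<1$, Papazachariou \cite[\S5]{Pap26} proved the plt statement and an equality of log canonical thresholds when $\F$ is algebraically integrable and $S$ is a normal fibre of a family. That paper also reports a more general plt statement of Cascini and Liu, for normal $\Q$-Cartier divisors on potentially klt varieties. Here $S$ need not be normal or $\Q$-Cartier, and $X$ is only assumed to be normal.

The proof has three steps. First, we write the foliated log discrepancy as a maximum of pole orders of logarithmic Jacobians, in the spirit of Temkin's K\"ahler seminorm \cite{Tem16}. We show that on a log canonical structure finitely many Jacobians detect log canonicity up to an arbitrarily small error (Proposition \ref{prop:finite}). This replaces reduction of singularities. It uses compactness and monomial approximation of valuations, as in \cite{JM12}.

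Second, suppose that a divisor $E_0$ over $X$ has negative log discrepancy. Wronskians taken along the leaves then increase the order of vanishing along $E_0$. Such determinants are familiar in foliation theory from the study of extactic divisors \cite{Per01}. Using Kawamata--Viehweg vanishing to extract their roots, we obtain a mean value inequality for the order to which an extension of a monomial from $S$ can vanish along $E_0$ (Proposition \ref{prop:mean}).

Third, we iterate this extension step, as in Siu's proof of the invariance of plurigenera \cite{Siu98}. The iteration is controlled by a discrete maximum principle on the lattice of exponents. If the centre of $E_0$ meets $S$, it produces regular functions that violate Izumi's inequality.

We give two applications to families $(X,\F,B,t)\to C$ over a smooth curve with a closed point $0$. Families are projective, and their fibres may be reducible; see Definition \ref{def:family}. The first is a weak form of the deformation conjecture of \cite{SSV25}, which asks for a Zariski open set of fibres.

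\begin{theorem}[Deformation of log canonicity. See Theorem \ref{thm:deform}]\label{thm:deform-intro}
If one fibre of a family $(X,\F,B,t)\to C$ is log canonical, then all but countably many fibres are log canonical.
\end{theorem}

\begin{theorem}[Valuative criterion for separatedness. See Theorem \ref{thm:sep}]\label{thm:sep-intro}
Let $(X,\F,B,t)\to C$ and $(X',\F',B',t)\to C$ be families with log canonical fibres over $0$, such that $K^{[t]}_{X,\F}+B$ and $K^{[t]}_{X',\F'}+B'$ are ample over $C$. Then every isomorphism between them over $C\setminus\{0\}$ extends uniquely over $C$.
\end{theorem}

In particular, the uniqueness of stable limits, proved for foliated surfaces in \cite{SSV25}, holds in every dimension and rank (Remark \ref{rem:ssv}).

\subsection*{Structure of the paper}
In Section \ref{sec:prelim} we describe log discrepancies and adjunction in terms of logarithmic Jacobians, and state the forms of the vanishing theorem and of Izumi's inequality that we need. Section \ref{sec:finite} contains the finite approximation result, and Section \ref{sec:wronskian} the estimates for Wronskians. We prove Theorems \ref{thm:main-intro} and \ref{thm:adjoint-intro} in Section \ref{sec:ioa}, and Theorems \ref{thm:deform-intro} and \ref{thm:sep-intro} in Section \ref{sec:families}.

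\section{Preliminaries}\label{sec:prelim}

We work over $\C$. Varieties are integral, and $K(X)$ is the function field of $X$. A \emph{divisor over $X$} is a prime divisor $E$ on a normal variety $Y$ with a proper birational morphism $\pi\colon Y\to X$. We identify it with its valuation $\ord_E$, whose valuation ring is denoted by $\cO_E$. Its \emph{centre} is the closed subvariety $\pi(E)$.

\subsection{Foliations and adjoint foliated structures}

A \emph{foliation} $\F$ of rank $r$ on a normal variety $X$ is a saturated subsheaf $T_\F\subset T_X$ of rank $r$ which is closed under the Lie bracket. It is determined by its generic stalk $V\subset\Der_\C K(X)$, and so it induces a foliation $\F_Y$ on every normal birational model $Y$. A prime divisor $E\subset Y$ is \emph{invariant} if $T_{\F_Y}$ is tangent to $E$ at its generic point. Foliations are assumed to have positive rank, except that rank zero may arise by restriction to a divisor.

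\begin{definition}\label{def:afs}
An \emph{adjoint foliated structure} $\cA=(X,\F,\Delta,t)$ consists of a normal variety $X$, a foliation $\F$, a $\Q$-divisor $\Delta$ and a number $t\in[0,1]\cap\Q$, such that $K^{[t]}_{X,\F}+\Delta$ is $\Q$-Cartier. The \emph{log discrepancy} of a divisor $E\subset Y$ over $X$ is
\[
A_\cA(E):=\coeff_E\bigl(K^{[t]}_{Y,\F_Y}-\pi^*(K^{[t]}_{X,\F}+\Delta)\bigr)+t\epsilon(E)+1-t.
\]
We say that $\cA$ is
\begin{enumerate}
\item \emph{log canonical} if $A_\cA(E)\geq0$ for all $E$;
\item \emph{log canonical at $x\in X$} if $A_\cA(E)\geq0$ for all $E$ whose centre contains $x$;
\item \emph{uniformly klt} if for every affine open set $U\subset X$ and every nonzero $f\in\cO(U)$ there is $\delta>0$ such that $A_\cA(E)\geq\delta\ord_Ef$ for all $E$ over $U$.
\end{enumerate}
\end{definition}

For $t=1$ we have $A_\cA(E)=a(E,\F,\Delta)+\epsilon(E)$, so (1) is the usual notion for foliated pairs. Condition (3) is equivalent to being klt whenever thresholds are computed on a foliated log resolution, as they are for algebraically integrable foliations \cite{CHLMSSX24}.

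\subsection{Logarithmic Jacobians}\label{subsec:jac}

Fix a nonzero element $\xi\in\bigwedge^rV$. It is a rational section of $\det T_{\F_Y}$ on every model $Y$, and we take $K_{\F_Y}:=-\dv(\xi)$. For a tuple $y=(y_1,\dots,y_r)$ of nonzero rational functions, we define the \emph{logarithmic Jacobian}
\[
J_\xi(y):=\xi\Bigl(\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_r}{y_r}\Bigr)\in K(X).
\]
If $r=0$, then $\xi$ is a rational function and $J_\xi=\xi$.

Let $E$ be a divisor over $X$, and put $n=\dim X$. Choose a uniformiser $z_1$ of $\cO_E$, and units $z_2,\dots,z_n$ whose residues form a transcendence basis of $K(E)$. The derivations $\partial$ of $K(X)$ satisfying
\[
\ord_E(\partial f)\geq\ord_Ef\quad\text{for all }f\in K(X)
\]
are the logarithmic vector fields along $E$. They form a free $\cO_E$-module, with basis dual to the forms $dz_i/z_i$. Its intersection $V_E$ with $V$ is a direct summand of rank $r$. We set
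\[
A_\xi(E):=\ord_Eu,\quad\text{where $u\xi$ generates $\textstyle\bigwedge^rV_E$}.
\]

\begin{lemma}\label{lem:jac}
For every divisor $E\subset Y$ over $X$,
\[
A_\xi(E)=\coeff_EK_{\F_Y}+\epsilon(E)=\max_y\bigl(-\ord_EJ_\xi(y)\bigr).
\]
\end{lemma}

\begin{proof}
The module $V_E$ is the kernel of the map from the stalk of $T_{\F_Y}$ at $E$ to $K(E)$ given by $\partial\mapsto(\partial z_1)|_E$. This map is zero if $E$ is invariant and surjective otherwise. So $V_E$ has colength $\epsilon(E)$ in the stalk, which gives the first equality.

Let $\partial_1,\dots,\partial_r$ be a basis of $V_E$ with wedge product $u\xi$. Then $uJ_\xi(y)=\det(\partial_iy_j/y_j)$ lies in $\cO_E$ for every $y$. Since $V_E$ is a direct summand, this determinant is a unit for some tuple chosen among $z_1,\dots,z_n$. This gives the second equality.
\end{proof}

All of this applies to the foliation $T_X$, for which no divisor is invariant, and to a nonzero element $\eta\in\bigwedge^n\Der_\C K(X)$. We take $K_Y:=-\dv(\eta)$. Locally on $X$ there are an integer $a>0$ and a rational function $\phi$ with
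\begin{equation}\label{eq:phi}
a(K^{[t]}_{X,\F}+\Delta)=\dv(\phi),
\end{equation}
and Lemma \ref{lem:jac} gives
\begin{equation}\label{eq:A}
A_\cA(E)=tA_\xi(E)+(1-t)A_\eta(E)-\tfrac1a\ord_E\phi.
\end{equation}

\subsection{Restriction to a divisor}\label{subsec:restriction}

We say that $\cA$ is \emph{adapted} to a prime divisor $S\subset X$ if
\[
\Delta=(t\epsilon(S)+1-t)S+B,\qquad B\geq0,\qquad S\not\subset\Supp B.
\]
In that case $A_\cA(S)=0$. We choose $\xi$ and $\eta$ with $A_\xi(S)=A_\eta(S)=0$, so that $\phi$ is a unit at the generic point of $S$. Let $s$ be a uniformiser at this point. Every $\partial\in V_S$ induces a derivation $\bar\partial$ of $K(S)$.

If $S$ is invariant, then $V_S$ is the stalk of $T_\F$ at $S$. We write $\xi=\partial_1\wedge\dots\wedge\partial_r$ for a basis of $V_S$, and put $\xi_S:=\bar\partial_1\wedge\dots\wedge\bar\partial_r$.

If $S$ is not invariant, the stalk of $T_\F$ has a basis $\partial_0,\dots,\partial_{r-1}$ with $\partial_0s=1$ and $\partial_is=0$ for $i>0$. Then $\xi=u\,s\partial_0\wedge\partial_1\wedge\dots\wedge\partial_{r-1}$ for a unit $u$, and we put $\xi_S:=u|_S\,\bar\partial_1\wedge\dots\wedge\bar\partial_{r-1}$.

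In both cases $\xi_S\neq0$, because $T_\F$ is saturated. Its factors span the \emph{restricted foliation} $\F_T$, of rank $r-\epsilon(S)$, on the normalisation $T$ of $S$. Let $\bar y$ be a tuple of $r-\epsilon(S)$ elements of $K(S)^*$. A \emph{lift} of $\bar y$ is an $r$-tuple $y$ obtained by lifting each entry to a unit at $S$ and, if $\epsilon(S)=1$, inserting $s$ as the first entry. By construction,
\begin{equation}\label{eq:restrict}
J_\xi(y)|_S=J_{\xi_S}(\bar y).
\end{equation}
The same construction for $T_X$ gives $\eta_S$, which is dual to the Poincar\'e residue of the form dual to $\eta$.

We represent $K_{\F_T}$ and $K_T$ by means of $\xi_S$ and $\eta_S$, and define the \emph{different} $B_T$ by
\begin{equation}\label{eq:diff}
a(K^{[t]}_{T,\F_T}+B_T)=\dv(\phi|_T).
\end{equation}
A change of $\xi$ or $\eta$ alters both sides by the same principal divisor, so $B_T$ is well defined globally. It is the usual different for $t=0$, and the different of Cascini and Spicer \cite{CS23} for $t=1$. We write $\cA_T:=(T,\F_T,B_T,t)$.

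\subsection{Extension of functions and Izumi's inequality}

In this subsection $X=\Spec R$ is a normal affine variety of dimension at least two, $S\subset X$ is a prime divisor, and $E_0\neq S$ is a divisor over $X$. The first lemma is a form of the restriction theorem for adjoint ideals.

\begin{lemma}\label{lem:extend}
Assume that $A_\eta(S)=0$. Let $w_1,\dots,w_k\in K(X)$ be units at $S$, and let $b>0$ be an integer. Suppose that $\bar g\in K(S)^*$ satisfies
\[
\ord_P\bar g+A_{\eta_S}(P)>\tfrac1b\min_i\ord_P(w_i|_S)
\]
for every divisor $P$ over $S$. Then there is $u\in K(X)$, a unit at $S$ with $u|_S=\bar g$, such that
\[
\ord_Eu+A_\eta(E)>\tfrac1b\min_i\ord_Ew_i
\]
for $E=E_0$ and for every prime divisor $E\neq S$ on $X$.
\end{lemma}

\begin{proof}
Choose a projective resolution $Y\to X$ on which $E_0$ appears and on which the $w_i$ generate an invertible fractional ideal $\cO_Y(-G)$. We may assume that $S_Y+\Supp G$ has simple normal crossings, where $S_Y$ is the strict transform of $S$. Note that $S_Y$ is not a component of $G$ or of $K_Y+S_Y$.

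The divisor $-G$ is globally generated, so $-G/b$ is nef and big over $X$. Relative Kawamata--Viehweg vanishing \cite[Theorem 1-2-3]{KMM87} gives $H^1(Y,K_Y-\lfloor G/b\rfloor)=0$. Hence restriction of rational functions defines a surjection
\[
H^0\bigl(Y,K_Y+S_Y-\lfloor G/b\rfloor\bigr)\longrightarrow H^0\bigl(S_Y,K_{S_Y}-\lfloor G|_{S_Y}/b\rfloor\bigr),
\]
where $K_{S_Y}=-\dv(\eta_S)$.

For $m\in\Z$ and $x\in\R$, the inequalities $m+1>x$ and $m\geq\lfloor x\rfloor$ are equivalent. By Lemma \ref{lem:jac}, the hypothesis therefore places $\bar g$ in the target. For the same reason, any preimage $u$ satisfies the required inequality for all prime divisors $E\neq S_Y$ on $Y$.
\end{proof}

Izumi's theorem states that any two divisorial valuations centred at a closed point of a normal variety are bounded by constant multiples of each other on the local ring \cite{Izu85,Ree89,HS01}.

\begin{lemma}\label{lem:izumi}
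Suppose that the centre of $E_0$ meets $S$. Then there is a real valuation $\nu$ on $K(S)$, non-negative on $\cO(S)$, such that
\[
\ord_{E_0}f\leq\nu(f|_S)\quad\text{for all $f\in R$ with $f|_S\neq0$.}
\]
\end{lemma}

\begin{proof}
Let $x\in S$ be a closed point in the centre of $E_0$. Take a resolution $Y\to X$ on which $E_0$ appears and $S_Y$ is smooth, and choose closed points $p\in E_0$ and $p'\in S_Y$ over $x$. By Izumi's theorem there is $M>0$ such that $\ord_p\leq M\ord_{p'}$ on $\cO_{X,x}$. Thus
\[
\ord_{E_0}f\leq\ord_pf\leq M\ord_{p'}f\leq M\ord_{p'}(f|_{S_Y}).
\]
We take $\nu$ to be $M$ times the order of vanishing at $p'$ on $S_Y$.
\end{proof}

\section{Finite approximation of log discrepancies}\label{sec:finite}

The maximum in Lemma \ref{lem:jac} runs over infinitely many tuples, and the best tuple depends on the divisor. In this section we show that, for a log canonical structure, finitely many tuples give an almost non-negative lower bound for all divisors at once.

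Let $Z$ be an affine variety of dimension $d\geq1$, not necessarily normal, and let $\cO$ be a localisation of $\cO(Z)$. A divisor $P$ over $Z$ is said to lie \emph{over $\cO$} if $\ord_P\geq0$ on $\cO$. We fix $\xi$ (of rank $r\geq0$) and $\eta$ for the field $K(Z)$ as in \S\ref{subsec:jac}, together with $\phi\in K(Z)^*$, $a>0$ and $t\in[0,1]$. Put
\[
A(P):=tA_\xi(P)+(1-t)A_\eta(P)-\tfrac1a\ord_P\phi.
\]
The letter $\Phi$ always denotes a finite subset of $K(Z)^*$ containing a transcendence basis. For a real valuation $v$ on $K(Z)$, we set
\[
A^\Phi_\xi(v):=\max_{y\in\Phi^r}\bigl(-v(J_\xi(y))\bigr),\qquad
A^\Phi(v):=tA^\Phi_\xi(v)+(1-t)A^\Phi_\eta(v)-\tfrac1av(\phi).
\]
These numbers are finite and non-decreasing in $\Phi$. We write $A^\Phi(P)$ for $A^\Phi(\ord_P)$. By Lemma \ref{lem:jac}, $A^\Phi(P)\leq A(P)$.

We say that a nonzero $g\in\cO(Z)$ \emph{dominates} $\eta$ if $K_Y+\dv_Y(g)\geq0$ on some resolution $Y\to Z$, where $K_Y=-\dv(\eta)$. Such functions exist because $Z$ is affine.

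\begin{proposition}\label{prop:finite}
Suppose that $A(P)\geq0$ for every divisor $P$ over $\cO$, and that $g$ dominates $\eta$. Then for every $c>0$ there is a finite set $\Phi$ such that
\[
cA^\Phi(P)+A_\eta(P)+\ord_Pg>0
\]
for every divisor $P$ over $\cO$.
\end{proposition}

\begin{proof}
Put $H(P):=A_\eta(P)+\ord_Pg$. As $g$ dominates $\eta$, this is at least the ordinary log discrepancy of $P$ with respect to the smooth variety $Y$. So $H(P)>0$. Log canonical thresholds on $Y$ are positive, so for each $f\in K(Z)^*$ there is a constant $C_f$ such that $|\ord_Pf|\leq C_fH(P)$ for all $P$.

\emph{Step 1: a limit valuation.} Suppose that the proposition fails. For every $\Phi$, choose $P_\Phi$ over $\cO$ with $cA^\Phi(P_\Phi)\leq-H(P_\Phi)$, and set $v_\Phi:=\ord_{P_\Phi}/H(P_\Phi)$. This is a net in the compact space $\prod_f[-C_f,C_f]$. Let $v$ be a cluster point. It is a real valuation on $K(Z)$, trivial on $\C$ and non-negative on $\cO$. For $\Phi\subset\Phi'$ we have
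\[
A^\Phi(v_{\Phi'})\leq A^{\Phi'}(v_{\Phi'})\leq-\frac1c,\qquad
A^\Phi_\eta(v_{\Phi'})\leq\frac{A_\eta(P_{\Phi'})}{H(P_{\Phi'})}\leq1.
\]
The functions $A^\Phi$ and $A^\Phi_\eta$ are continuous, and therefore
\begin{equation}\label{eq:limit}
A^\Phi(v)\leq-1/c\quad\text{and}\quad A^\Phi_\eta(v)\leq1\quad\text{for every }\Phi.
\end{equation}

Fix $\delta>0$. By the second inequality, there is a transcendence basis $y=(y_1,\dots,y_d)$ such that
\begin{equation}\label{eq:almost}
v(J_\eta(y))-v(J_\eta(z))<\delta\quad\text{for every $d$-tuple }z.
\end{equation}
From now on, $\Phi=\{y_1,\dots,y_d\}$.

\emph{Step 2: a divisor close to $v$.} Consider the finitely many functions that enter the definition of $A^\Phi$, namely $\phi$ and the nonzero logarithmic Jacobians of tuples from $\Phi$. Take a resolution $W\to Z$ with a simple normal crossings divisor $D$ which contains the support of $K_W$ and all zeros and poles of these functions.

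Let $p\in W$ be the generic point of the centre of $v$. Let $D_1,\dots,D_k$ be the components of $D$ through $p$, with local equations $z_1,\dots,z_k$. Each of our functions is a unit at $p$ times a Laurent monomial in $z_1,\dots,z_k$. In particular $k\geq1$, since otherwise $A^\Phi(v)=0$.

Choose units $z_{k+1},\dots,z_d$ at $p$ such that $dz_1,\dots,dz_d$ generate $\Omega^1_W$ there. Then $J_\eta(z)$ is a unit times $\prod_{i\leq k}z_i^{-A_\eta(D_i)}$, and \eqref{eq:almost} reads
\begin{equation}\label{eq:weights}
\sum_{i=1}^kv(z_i)\bigl(A_\eta(D_i)+\ord_{D_i}J_\eta(y)\bigr)<\delta.
\end{equation}
Let $v'$ be the monomial valuation in $z_1,\dots,z_k$, along the stratum of $D$ through $p$, with positive rational weights close to the numbers $v(z_i)$. Then $v'=q\ord_P$ for some $q>0$ and some divisor $P$, and
\[
qA_\eta(P)=\sum_{i=1}^kv'(z_i)A_\eta(D_i).
\]
The divisor $P$ lies over $\cO$ because $\cO\subset\cO_{W,p}$. If the weights are close enough, \eqref{eq:weights} and continuity in the weights give
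\begin{equation}\label{eq:close}
qA_\eta(P)+v'(J_\eta(y))<\delta,\qquad A^\Phi(v')<A^\Phi(v)+\delta.
\end{equation}

\emph{Step 3: the set $\Phi$ almost computes $A(P)$.} For $f\in K(Z)^*$, write $df/f=\sum_i\theta_i(f)\,dy_i/y_i$. By Cramer's rule,
\[
\theta_i(f)=J_\eta(y_1,\dots,y_{i-1},f,y_{i+1},\dots,y_d)/J_\eta(y).
\]
Lemma \ref{lem:jac} and \eqref{eq:close} give $v'(\theta_i(f))\geq-qA_\eta(P)-v'(J_\eta(y))>-\delta$. Expanding $J_\xi(f_1,\dots,f_r)$ in terms of the forms $dy_i/y_i$, we obtain
\[
-v'(J_\xi(f_1,\dots,f_r))\leq A^\Phi_\xi(v')+r\delta
\]
for all nonzero $f_1,\dots,f_r$. Thus $qA_\xi(P)\leq A^\Phi_\xi(v')+d\delta$ by Lemma \ref{lem:jac}, and the same holds for $\eta$. Together with \eqref{eq:limit} and \eqref{eq:close}, this gives
\[
0\leq qA(P)\leq A^\Phi(v')+d\delta<-1/c+(d+1)\delta.
\]
For small $\delta$ this is a contradiction.
\end{proof}

\section{Wronskians along a foliation}\label{sec:wronskian}

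In this section $\F$ is a foliation of rank $r\geq1$ on a normal variety $X$, with $V$ and $\xi$ as in \S\ref{subsec:jac}. We fix an integer $c\geq1$ and set
\[
\Lambda:=\{\alpha\in\Z_{\geq0}^r\mid\alpha_1+\dots+\alpha_r\leq c(r+1)\},\qquad N:=\#\Lambda,\qquad\bc:=(c,\dots,c).
\]
The set $\Lambda$ is symmetric in the $r+1$ coordinates $\alpha_1,\dots,\alpha_r$ and $c(r+1)-\sum_i\alpha_i$. Therefore
\begin{equation}\label{eq:bary}
\sum_{\alpha\in\Lambda}(\alpha-\bc)=0.
\end{equation}

\begin{definition}
Let $\partial_1,\dots,\partial_r$ be a basis of $V$ with $\partial_1\wedge\dots\wedge\partial_r=u\xi$, and write $\partial^\beta=\partial_1^{\beta_1}\cdots\partial_r^{\beta_r}$. The \emph{Wronskian} of a family $f=(f_\alpha)_{\alpha\in\Lambda}$ of rational functions is
\[
W_\xi(f):=u^{-cN}\det(\partial^\beta f_\alpha)_{\beta,\alpha\in\Lambda}.
\]
\end{definition}

\begin{lemma}\label{lem:frame}
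The Wronskian does not depend on the choice of basis. Moreover, $W_\xi(hf)=h^NW_\xi(f)$ for all $h\in K(X)$.
\end{lemma}

\begin{proof}
Let $\partial'_i=\sum_jG_{ij}\partial_j$ be another basis. Since $V$ is closed under the Lie bracket, the derivations $\partial_j$ commute with each other, and with functions, up to operators along $V$ of lower order. Hence each $\partial'^\beta$ is a $K(X)$-linear combination of the $\partial^{\beta'}$ of at most the same order. The transition matrix is block triangular, with diagonal blocks $\Sym^lG$ for $0\leq l\leq c(r+1)$. Its determinant is a power of $\det G$. Taking $G$ to be diagonal and using \eqref{eq:bary}, we see that the exponent is $cN$. This proves the first assertion.

By the Leibniz rule, $\partial^\beta\circ h$ equals $h\partial^\beta$ plus a combination of the $\partial^{\beta'}$ of lower order. This proves the second.
\end{proof}

Given a prime divisor $S\subset X$ and $f,\mu\in K(X)^*$, we write $f\approx\mu$ if $\ord_S(f-\mu)>\ord_S\mu$. Equivalently, $f/\mu$ is a unit at $S$ which restricts to $1$.

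\begin{lemma}\label{lem:wronskian}
Let $f=(f_\alpha)_{\alpha\in\Lambda}$ be a family of nonzero rational functions.
\begin{enumerate}
\item For every divisor $E$ over $X$,
\[
\frac1N\ord_EW_\xi(f)\geq\frac1N\sum_\alpha\ord_Ef_\alpha-cA_\xi(E).
\]
\item If $D\subset X$ is a prime divisor along which no $f_\alpha$ has a pole, then
\[
\frac1N\ord_DW_\xi(f)\geq-c\coeff_DK_\F.
\]
\item Suppose that $A_\xi(S)=0$, and that $y$ is an $r$-tuple for which $J_\xi(y)$ is a unit at $S$. If $\mu\in K(X)^*$ and $f_\alpha\approx\mu y^{\alpha-\bc}$ for all $\alpha$, then
\[
W_\xi(f)\approx\kappa\,\mu^NJ_\xi(y)^{cN},\qquad\text{where }\kappa=\prod_{\alpha\in\Lambda}\alpha!.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), compute with a basis of $V_E$. Then $\ord_Eu=A_\xi(E)$ and $\ord_E\partial^\beta f_\alpha\geq\ord_Ef_\alpha$.

For (2), compute with a basis of the stalk of $T_\F$ at $D$. Then $\ord_Du=\coeff_DK_\F$, and every $\partial^\beta f_\alpha$ lies in $\cO_D$.

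For (3), compute with the basis of $V$ satisfying $\partial_iy_j=\delta_{ij}$, for which $u^{-1}=y_1\cdots y_rJ_\xi(y)$. The matrix $(\partial^\beta y^\alpha)$ is triangular, with diagonal entries $\alpha!$. Applying Lemma \ref{lem:frame} with $h=\mu(y_1\cdots y_r)^{-c}$, we get
\[
W_\xi\bigl((\mu y^{\alpha-\bc})_\alpha\bigr)=\kappa\,\mu^NJ_\xi(y)^{cN}.
\]
The order of this function along $S$ is $N\ord_S\mu$, which equals $\sum_\alpha\ord_S(\mu y^{\alpha-\bc})$ by \eqref{eq:bary}. By multilinearity and (1) for $E=S$, its difference from $W_\xi(f)$ has strictly larger order.
\end{proof}

\section{Inversion of adjunction}\label{sec:ioa}

We now prove the main theorem. Theorem \ref{thm:main-intro} is the case $t=1$.

\begin{theorem}[Inversion of adjunction]\label{thm:lc}
Let $\cA=(X,\F,\Delta,t)$ be an adjoint foliated structure adapted to a prime divisor $S$. If $\cA_T$ is log canonical, then $A_\cA(E)\geq0$ for every divisor $E$ over $X$ whose centre meets $S$.
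\end{theorem}

The proof occupies the next three subsections.

\subsection{Choice of the data}\label{subsec:data}

Suppose that $A_\cA(E_0)<0$ for a divisor $E_0$ whose centre contains a closed point $x\in S$. Then $E_0\neq S$, so $\dim X\geq2$ and the centre of $E_0$ does not contain $S$. We shrink $X$ to an affine neighbourhood $\Spec R$ of $x$ on which a multiple of $K^{[t]}_{X,\F}+\Delta$ is principal.

Choose $\xi$ and $\eta$ as in \S\ref{subsec:restriction}. After multiplying $\eta$ by an element of $R$ that is a unit at $S$, we may assume that $\eta$ has no poles on $X$. This means that
\begin{equation}\label{eq:eta}
A_\eta(D)\leq1\quad\text{for every prime divisor }D\subset X.
\end{equation}
Let $a$ and $\phi$ be as in \eqref{eq:phi}. Choose $g\in R$ such that $\bar g:=g|_S$ is nonzero and dominates $\eta_S$, and let $\nu$ be given by Lemma \ref{lem:izumi}. Since $A_\cA(E_0)<0$, we can now fix an integer $c\geq1$ such that
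\begin{equation}\label{eq:gamma}
\gamma:=-cA_\cA(E_0)-A_\eta(E_0)>2\nu(\bar g)\geq0.
\end{equation}

We apply Proposition \ref{prop:finite} to $Z=S$ and $\cO=\cO(S)$, with the data $\xi_S$, $\eta_S$ and $\phi|_S$. By \eqref{eq:A} and \eqref{eq:diff}, the function $A$ of that proposition is $A_{\cA_T}$, which is non-negative. We obtain $\Phi=\{\bar y_1,\dots,\bar y_e\}\subset K(S)^*$ such that
\begin{equation}\label{eq:certificate}
\ord_P\bar g+A_{\eta_S}(P)>-cA^\Phi(P)\quad\text{for every divisor $P$ over $S$.}
\end{equation}
Lift each $\bar y_i$ to a unit $y_i$ at $S$, and put $y_0:=s$. For $\beta\in\Z^{e+1}$, we write $y^\beta=y_0^{\beta_0}\cdots y_e^{\beta_e}$, and we denote the Euclidean norm of $\beta$ by $\|\beta\|$.

Let $\cT_\xi$ be the set of lifts, formed from $y_0,\dots,y_e$, of those tuples $\bar y$ from $\Phi$ for which $J_{\xi_S}(\bar y)\neq0$. Define $\cT_\eta$ in the same way for the foliation $T_X$. Both sets are finite and nonempty. Let $\Lambda_\xi,N_\xi$ and $\Lambda_\eta,N_\eta$ be the data of Section \ref{sec:wronskian} for $\F$ and for $T_X$, with the same $c$.

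For a tuple $I\in\cT_\xi$ and $\alpha\in\Lambda_\xi$, the monomial $I^{\alpha-\bc}$ has the form $y^{\tau(I,\alpha)}$, where $\tau(I,\alpha)\in\Z^{e+1}$ depends linearly on $\alpha-\bc$. We define $\tau(I,\alpha)$ likewise for $I\in\cT_\eta$ and $\alpha\in\Lambda_\eta$, and we call these finitely many vectors \emph{steps}. By \eqref{eq:bary}, there is an integer $\sigma\geq1$ such that, for each $I\in\cT_\xi\sqcup\cT_\eta$,
\begin{equation}\label{eq:steps}
\sum_\alpha\tau(I,\alpha)=0\qquad\text{and}\qquad\|\tau(I,\alpha)\|\leq\sigma\ \text{ for all }\alpha.
\end{equation}

\subsection{A mean value inequality}

For $\mu\in K(X)^*$, we define its \emph{depth} by
\[
\dep(\mu):=\sup\{\ord_{E_0}f\mid f\approx\mu,\ f\text{ is regular on }X\setminus S\}\in\Z\cup\{\pm\infty\}.
\]
Zeros and poles along $S$ are allowed here.

\begin{proposition}\label{prop:mean}
Let $\mu\in K(X)^*$ and $\lambda\in\R$. Suppose that for every step $\tau$ we are given a real number $\lambda_\tau\leq\dep(\mu y^\tau)$. Suppose also that, for each $I\in\cT_\xi\sqcup\cT_\eta$, the mean of $\lambda_{\tau(I,\alpha)}$ over $\alpha$ is at least $\lambda$. Then
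\[
\dep(g\mu)\geq\lambda+\gamma.
\]
\end{proposition}

\begin{proof}
For each step $\tau$, choose $f_\tau\approx\mu y^\tau$ which is regular on $X\setminus S$ and satisfies $\ord_{E_0}f_\tau\geq\lambda_\tau$. For $I\in\cT_\xi$ and $I'\in\cT_\eta$, put
\[
W_I:=W_\xi\bigl((f_{\tau(I,\alpha)})_\alpha\bigr),\qquad W'_{I'}:=W_\eta\bigl((f_{\tau(I',\alpha)})_\alpha\bigr).
\]
For a sufficiently divisible integer $b>0$, define the rational functions
\[
w_{I,I'}:=(W_I)^{bt/N_\xi}\,(W'_{I'})^{b(1-t)/N_\eta}\,\phi^{bc/a}\,\mu^{-b}.
\]
By \eqref{eq:restrict}, both $J_\xi(I)$ and $J_\eta(I')$ are units at $S$. Lemma \ref{lem:wronskian}(3) shows that, up to a nonzero constant factor,
\[
w_{I,I'}\approx J_\xi(I)^{bct}\,J_\eta(I')^{bc(1-t)}\,\phi^{bc/a}.
\]
So $w_{I,I'}$ is a unit at $S$, and \eqref{eq:restrict} gives
\[
\tfrac1b\min_{I,I'}\ord_P(w_{I,I'}|_S)=-cA^\Phi(P)
\]
for every divisor $P$ over $S$.

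By \eqref{eq:certificate}, Lemma \ref{lem:extend} applies to $\bar g$ and the functions $w_{I,I'}$. Let $u$ be the resulting function, and put $f:=u\mu$. Then $f\approx g\mu$. For $E=E_0$, and for every prime divisor $E\neq S$ on $X$, we have
\begin{equation}\label{eq:root}
\ord_Ef+A_\eta(E)>\min_{I,I'}\Bigl(\frac t{N_\xi}\ord_EW_I+\frac{1-t}{N_\eta}\ord_EW'_{I'}\Bigr)+\frac ca\ord_E\phi.
\end{equation}

Let $D\neq S$ be a prime divisor on $X$. By Lemma \ref{lem:wronskian}(2) and \eqref{eq:phi}, the right-hand side of \eqref{eq:root} for $E=D$ is at least
\[
-c\coeff_DK^{[t]}_{X,\F}+c\coeff_D(K^{[t]}_{X,\F}+\Delta)=c\coeff_DB\geq0.
\]
Now \eqref{eq:eta} gives $\ord_Df>-1$. Hence $f$ is regular on $X\setminus S$.

For $E=E_0$, Lemma \ref{lem:wronskian}(1) and \eqref{eq:A} show that the right-hand side of \eqref{eq:root} is at least $\lambda-cA_\cA(E_0)$. Hence $\ord_{E_0}f\geq\lambda+\gamma$.
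\end{proof}

\subsection{The maximum principle}

Each use of Proposition \ref{prop:mean} gains $\gamma$ in depth and costs one factor of $g$. We must also clear the poles of the monomials $y^\beta$. Because the steps have mean zero, $\ell^2$ iterations only require exponents of size $O(\ell)$, so this second cost is negligible.

\begin{proof}[Proof of Theorem \ref{thm:lc}]
Choose $h\in R$ with $h|_S\neq0$ such that all the functions $hy_i^{\pm1}$, for $0\leq i\leq e$, are regular on $X\setminus S$ and have non-negative order along $E_0$. To find $h$, take a function that is nonzero on $S$ and vanishes on the centre of $E_0$ and on all zeros and poles of the $y_i$ other than $S$, and raise it to a high power.

Let $\ell\geq1$ be an integer, and put $\rho:=(e+1)\sigma(\ell+1)$. For integers $0\leq m\leq\ell^2$ and for $\beta\in\Z^{e+1}$ with $\|\beta\|\leq\sigma(\ell+1)$, set
\[
\mu_{m,\beta}:=g^mh^\rho y^\beta,\qquad\lambda(m,\beta):=\frac\gamma2\Bigl(m-\frac{\|\beta\|^2}{\sigma^2}\Bigr).
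\]

\begin{claim}
We have $\dep(\mu_{m,\beta})\geq\lambda(m,\beta)$ for all such $m$ and $\beta$.
\end{claim}

\begin{proof}[Proof of Claim]
Since $\sum_i|\beta_i|\leq\rho$, the function $\mu_{m,\beta}$ is itself regular on $X\setminus S$, with non-negative order along $E_0$. So its depth is non-negative, and the claim holds whenever $\lambda(m,\beta)\leq0$. This includes the case $m=0$.

We argue by induction on $m$, and assume that $\lambda(m,\beta)>0$. Then $m\geq1$ and $\|\beta\|<\sigma\ell$, so $\|\beta+\tau\|\leq\sigma(\ell+1)$ for every step $\tau$. By induction,
\[
\dep(\mu_{m-1,\beta}\,y^\tau)\geq\lambda(m-1,\beta+\tau).
\]
By \eqref{eq:steps}, for each $I$ the mean of $\|\beta+\tau(I,\alpha)\|^2$ over $\alpha$ is at most $\|\beta\|^2+\sigma^2$. So the mean of $\lambda(m-1,\beta+\tau(I,\alpha))$ is at least $\lambda(m,\beta)-\gamma$. Proposition \ref{prop:mean}, applied to $\mu_{m-1,\beta}$, proves the claim.
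\end{proof}

Take $m=\ell^2$ and $\beta=0$. We obtain $f\approx g^{\ell^2}h^\rho$ which is regular on $X\setminus S$ and satisfies $\ord_{E_0}f\geq\gamma\ell^2/2$. As $\ord_Sf=0$ and $X$ is normal, we have $f\in R$. Lemma \ref{lem:izumi} gives
\[
\frac{\gamma\ell^2}2\leq\nu(f|_S)=\ell^2\nu(\bar g)+(e+1)\sigma(\ell+1)\,\nu(h|_S).
\]
None of $\gamma,\nu,g,h,e,\sigma$ depends on $\ell$. Dividing by $\ell^2$ and letting $\ell\to\infty$, we get $\gamma\leq2\nu(\bar g)$. This contradicts \eqref{eq:gamma}.
\end{proof}

\begin{remark}
The converse of Theorem \ref{thm:main-intro} holds for non-invariant divisors on $\Q$-factorial varieties, and fails for invariant divisors \cite{CS23}. For example, the saddle-node $x^2\partial_x+y\partial_y$ is log canonical, but its different on $\{y=0\}$ has coefficient $2$.
\end{remark}

\subsection{The purely log terminal case}

A second application of Proposition \ref{prop:finite}, this time on $X$, gives a Zariski neighbourhood.

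\begin{theorem}\label{thm:plt}
Let $\cA=(X,\F,\Delta,t)$ be adapted to $S$. Assume that $t<1$ and that $\cA_T$ is uniformly klt. Then $S$ has a Zariski neighbourhood $U$ such that $A_\cA(E)>0$ for every divisor $E\neq S$ over $U$.
\end{theorem}

\begin{proof}
It is enough to find such a neighbourhood of each closed point $x\in S$. So we assume that $X=\Spec R$, with $\xi,\eta,\phi$ as in \S\ref{subsec:restriction}.

Let $f\in R$ with $f|_S\neq0$. Adding $\delta\dv(f)$ to $\Delta$ adds $\delta\dv(f|_T)$ to the different. For a small rational $\delta>0$ depending on $f$, Theorem \ref{thm:lc} therefore gives
\begin{equation}\label{eq:margin}
A_\cA(E)\geq\delta\ord_Ef\quad\text{whenever the centre of $E$ meets $S$.}
\end{equation}
If $E\neq S$ has its centre inside $S$, we take $f$ vanishing on that centre and obtain $A_\cA(E)>0$. It remains to treat centres not contained in $S$.

Fix a resolution $Y\to X$, and choose $g\in R$ with $g|_S\neq0$ such that $K_Y+S_Y+\dv_Y(g)\geq0$. Choose a tuple $y$ for which $J_\xi(y)$ is a unit at $S$. Write $J_\xi(y)$ and $\phi$ as quotients of elements of $R$ that are units at $S$, and multiply $g$ by the two numerators. Then Lemma \ref{lem:jac} and \eqref{eq:A} give $A_\cA(E)\geq(1-t)A_\eta(E)-\ord_Eg$ for all $E$. Hence
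\begin{equation}\label{eq:compare}
A_\eta(E)+\ord_Eg\leq\frac{A_\cA(E)+2\ord_Eg}{1-t}.
\end{equation}
Let $\delta$ be the constant in \eqref{eq:margin} for $f=g$, and put $c:=2/(\delta(1-t))$.

Let $s_1,\dots,s_k$ be nonzero generators of the ideal of $S$. Each $gs_i$ dominates $\eta$. We apply Proposition \ref{prop:finite} to $\cO=\cO_{X,x}$ and to the structure with boundary $\Delta+\delta\dv(g)$. We obtain a finite set $\Phi\subset K(X)^*$ such that
\begin{equation}\label{eq:open}
c\bigl(A^\Phi(E)-\delta\ord_Eg\bigr)+A_\eta(E)+\ord_E(gs_i)>0
\end{equation}
for all $i$ and all $E$ whose centre contains $x$. Here $A^\Phi$ is formed from $\xi,\eta,\phi$.

Pass to a log resolution which principalises the two fractional ideals generated by the logarithmic Jacobians of tuples from $\Phi$. There the left-hand side of \eqref{eq:open} is the log discrepancy function of an ordinary simple normal crossings sub-pair. Finitely many components of this sub-pair have coefficient at least one, and their images do not contain $x$. Removing these images for all $i$, we get a neighbourhood $U$ of $x$ such that \eqref{eq:open} holds for every $E$ over $U$.

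If the centre of such an $E$ is not contained in $S$, then $\ord_Es_i=0$ for some $i$. Since $A^\Phi\leq A_\cA$, the inequalities \eqref{eq:open} and \eqref{eq:compare} give
\[
0<c\bigl(A_\cA(E)-\delta\ord_Eg\bigr)+\frac{A_\cA(E)+2\ord_Eg}{1-t}=\Bigl(c+\frac1{1-t}\Bigr)A_\cA(E).\qedhere
\]
\end{proof}

\section{Deformations and separatedness}\label{sec:families}

In this section we apply Theorem \ref{thm:lc} to the components of a fibre. We fix a smooth curve $C$ with a closed point $0$.

\begin{definition}\label{def:family}
A \emph{family} $(X,\F,B,t)\to C$ is an adjoint foliated structure together with a flat projective morphism $X\to C$, such that $T_\F\subset T_{X/C}$, and $B\geq0$ has no vertical components.

If a fibre $X_p$ is reduced, its components are invariant, and $(X,\F,B+(1-t)X_p,t)$ is adapted to each of them. We say that $X_p$ is \emph{log canonical} if it is reduced and the structures induced on the normalisations of all its components are log canonical.
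\end{definition}

This is the condition that semi-log canonicity imposes on the normalisation of the fibre. We need no condition on how the components are glued. The limit of the foliations may be non-saturated, in which case its zeros contribute to the different.

\begin{lemma}\label{lem:fibre}
Let $(X,\F,B,t)\to C$ be a family with $X_0$ log canonical, and put $\cA:=(X,\F,B+(1-t)X_0,t)$. Then $A_\cA(E)\geq0$ for every divisor $E$ over $X$ which dominates $C$ or lies over $0$.
\end{lemma}

\begin{proof}
By properness, the centre of $E$ meets some component $S$ of $X_0$. Apply Theorem \ref{thm:lc} to $S$.
\end{proof}

\subsection{Deformation of log canonicity}

\begin{theorem}\label{thm:deform}
Let $(X,\F,B,t)\to C$ be a family with $X_0$ log canonical. Then the geometric generic fibre is log canonical, and so is $X_p$ for all but countably many closed points $p\in C$.
\end{theorem}

\begin{proof}
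After shrinking $C$ around $0$, all fibres are reduced. Then $X\to C$ is smooth at the generic points of its fibres, and $T_\F$ is a subbundle of $T_{X/C}$ at these points.

Let $C'\to C$ be a finite surjection from a smooth curve, and put $X':=X\times_CC'$. The scheme $X'$ is $S_2$ and regular in codimension one, hence normal. The divisors $K_{X/C}$ and $K_\F$ pull back to $K_{X'/C'}$ and $K_{\F'}$, where $\F'$ is the induced relative foliation. So each connected component of $X'$ gives a family over $C'$. The components of its fibres above $0$ are copies of components of $X_0$, with the same induced structures. By Lemma \ref{lem:fibre}, every divisor over $X'$ that dominates $C'$ has non-negative log discrepancy. Every divisor over the geometric generic fibre comes from such a divisor for some $C'$, and has the same log discrepancy. This proves the first assertion.

The family is defined over a countable algebraically closed subfield $k_0\subset\C$. A closed point $p\in C$ which is not defined over $k_0$ gives an embedding $k_0(C)\to\C$. Both $\C$ and $\overline{K(C)}$ are algebraically closed, of the same transcendence degree over $k_0(C)$, so they are isomorphic over $k_0(C)$. Such an isomorphism identifies $X_p$, with its foliation and boundary, with the geometric generic fibre, and it preserves log discrepancies. Thus $X_p$ is log canonical outside the countable set $C(k_0)$.
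\end{proof}

\subsection{Uniqueness of stable limits}

With Lemma \ref{lem:fibre} in hand, the argument is the same as for stable varieties \cite{KSB88,Kol23}.

\begin{theorem}\label{thm:sep}
Let $(X,\F,B,t)\to C$ and $(X',\F',B',t)\to C$ be families with log canonical fibres over $0$. Assume that $K^{[t]}_{X,\F}+B$ and $K^{[t]}_{X',\F'}+B'$ are ample over $C$. Then every isomorphism $(X,\F,B)\simeq(X',\F',B')$ over $C\setminus\{0\}$ extends uniquely to an isomorphism over $C$.
\end{theorem}

\begin{proof}
We may assume that $C$ is affine. Identify $K(X)$ with $K(X')$, and use the same $\xi$ and $\eta$ for both families. The $\Q$-Cartier divisors
\[
L:=K^{[t]}_{X,\F}+B+(1-t)X_0,\qquad L':=K^{[t]}_{X',\F'}+B'+(1-t)X'_0
\]
are ample, and they agree over $C\setminus\{0\}$.

Let $E$ be a component of $X'_0$, and let $\cA$ be as in Lemma \ref{lem:fibre}. Since $E$ is invariant and $X'_0$ is reduced, Lemma \ref{lem:jac}, \eqref{eq:A} and Lemma \ref{lem:fibre} give
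\[
\coeff_EL'=tA_\xi(E)+(1-t)A_\eta(E)=A_\cA(E)+\ord_EL\geq\ord_EL.
\]
Let $m>0$ be sufficiently divisible, and let $f\in K(X)^*$ satisfy $\dv_X(f)+mL\geq0$. Then $\ord_Ef+m\coeff_EL'\geq0$ for every component $E$ of $X'_0$, so $\dv_{X'}(f)+mL'\geq0$. By symmetry, $H^0(X,mL)=H^0(X',mL')$ inside $K(X)$.

Taking $\Proj$ of the section rings, we see that the birational map $X\dashrightarrow X'$ is an isomorphism over $C$. It preserves the foliations and the boundaries, because these are determined by the generic fibre. The extension is unique because $X$ is integral and $X'$ is separated.
\end{proof}

\begin{remark}\label{rem:ssv}
In the stable families of \cite{SSV25}, each fibre and its integrable distribution are semi-log canonical, and $K_\F+\epsilon K_{X/C}$ is relatively ample for all small $\epsilon>0$. The total space is $S_2$, but it need not be normal. Given two such families over $C$, choose a small rational $\epsilon$ that works for both, and put $t=1/(1+\epsilon)$.

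The Pfaff field lifts to the normalisation of the total space \cite[\S3.1]{CS23}. Let $B_1\geq0$ be its divisor of zeros, and let $B_2\geq0$ be the conductor. Log discrepancies are affine in $t$, so Theorem \ref{thm:sep} applies to each component of the normalisation with $B=tB_1+(1-t)B_2$. An isomorphism over $C\setminus\{0\}$ therefore extends to the normalisations. In particular, it extends, together with the polarisations, across the generic points of the special fibres, where the total spaces are regular. By the $S_2$ condition the two section rings agree, so the isomorphism extends over $C$.
\end{remark}

\begin{thebibliography}{CHLMSSX25}

\bibitem[BS26]{BS26} A. Belotto da Silva and C. Spicer, \emph{On log canonical locally free foliations: local characterisation and relative resolution}, arXiv:2612.13506.

\bibitem[CHLMSSX24]{CHLMSSX24} P. Cascini, J. Han, J. Liu, F. Meng, C. Spicer, R. Svaldi and L. Xie, \emph{Minimal model program for algebraically integrable adjoint foliated structures}, arXiv:2408.14258.

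\bibitem[CHLMSSX25]{CHLMSSX25} P. Cascini, J. Han, J. Liu, F. Meng, C. Spicer, R. Svaldi and L. Xie, \emph{On finite generation and boundedness of adjoint foliated structures}, arXiv:2504.10737.

\bibitem[CJV24]{CJV24} Y.-A. Chen, D. Jiao and P. Voegtli, \emph{Existence of complements for foliations}, arXiv:2408.11738.

\bibitem[CS23]{CS23} P. Cascini and C. Spicer, \emph{Foliation adjunction}, arXiv:2309.10697.

\bibitem[CS26]{CS26} P. Cascini and C. Spicer, \emph{Recent progress on the Minimal Model Program for foliations}, arXiv:2604.09027.

\bibitem[HS01]{HS01} R. H\"ubl and I. Swanson, \emph{Discrete valuations centered on local domains}, J. Pure Appl. Algebra \textbf{161} (2001), 145--166.

\bibitem[Izu85]{Izu85} S. Izumi, \emph{A measure of integrity for local analytic algebras}, Publ. Res. Inst. Math. Sci. \textbf{21} (1985), 719--735.

\bibitem[JM12]{JM12} M. Jonsson and M. Musta\c{t}\u{a}, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012), 2145--2209.

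\bibitem[Kaw07]{Kaw07} M. Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. \textbf{167} (2007), 129--133.

\bibitem[KMM87]{KMM87} Y. Kawamata, K. Matsuda and K. Matsuki, \emph{Introduction to the minimal model problem}, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math. \textbf{10} (1987), 283--360.

\bibitem[Kol23]{Kol23} J. Koll\'ar, \emph{Families of varieties of general type}, Cambridge Tracts in Mathematics \textbf{231}, Cambridge University Press, 2023.

\bibitem[KSB88]{KSB88} J. Koll\'ar and N. I. Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. \textbf{91} (1988), 299--338.

\bibitem[MP13]{MP13} M. McQuillan and D. Panazzolo, \emph{Almost \'etale resolution of foliations}, J. Differential Geom. \textbf{95} (2013), 279--319.

\bibitem[Pap26]{Pap26} T. S. Papazachariou, \emph{$\Theta$-reductivity and $S$-completeness for adjoint Fano foliated structures}, arXiv:2607.17878.

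\bibitem[Per01]{Per01} J. V. Pereira, \emph{Vector fields, invariant varieties and linear systems}, Ann. Inst. Fourier \textbf{51} (2001), 1385--1405.

\bibitem[Ree89]{Ree89} D. Rees, \emph{Izumi's theorem}, Commutative algebra (Berkeley, 1987), Math. Sci. Res. Inst. Publ. \textbf{15}, Springer, 1989, 407--416.

\bibitem[Siu98]{Siu98} Y.-T. Siu, \emph{Invariance of plurigenera}, Invent. Math. \textbf{134} (1998), 661--673.

\bibitem[SS22]{SS22} C. Spicer and R. Svaldi, \emph{Local and global applications of the Minimal Model Program for co-rank 1 foliations on threefolds}, J. Eur. Math. Soc. \textbf{24} (2022), 3969--4025.

\bibitem[SSV25]{SSV25} C. Spicer, R. Svaldi and S. Velazquez, \emph{On moduli of foliated surfaces}, arXiv:2511.13491.

\bibitem[Tem16]{Tem16} M. Temkin, \emph{Metrization of differential pluriforms on Berkovich analytic spaces}, Nonarchimedean and tropical geometry, Simons Symposia, Springer, 2016, 195--285.

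\end{thebibliography}

\end{document}
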